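\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}
\title[Asymptotics of the $\Gamma_2$-Green function]{Asymptotics of the
$\Gamma_2$-Green Function by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Deng--Lu expansions of the $\Gamma_2$-Green
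function at its poles, in all dimensions $n\ge5$ and for every order of
flatness. The $\sqrt{\log}$ law follows from barriers alone. In all regimes
with a global coefficient, its existence follows from a single proposition,
which combines the linear weak Harnack inequality with one contact-set
estimate. The argument needs no flux identities, no Hessian measures and no
derivative estimates for the Green function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near a pole, a conformally invariant Green function consists of a universal
singularity, corrections dictated by the local curvature, and a first term that
depends on the whole manifold. Deng and Lu \cite{DL} recently determined this
structure for the degenerate equation attached to the $\sigma_2$-Yamabe
problem. We reprove their two main theorems by a more direct method.

\subsection{The linear model}

For the conformal Laplacian the expansion is due to Lee and Parker \cite{LP}.
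One removes the curvature errors degree by degree in conformal normal
coordinates, and linear elliptic regularity controls what is left. In low
dimensions the result is $d_g(x,p)^{2-n}+A+o(1)$, where $A$ is a multiple of an
ADM mass. For the equation below a formal expansion is still available, but
degeneracy makes the remainder harder to control.

\subsection{The \texorpdfstring{$\Gamma_2$}{Gamma-2}-Green function}

Let $(M^n,g)$ be smooth and compact, with $n\ge5$. Suppose that the Schouten
tensor $A_g=\frac1{n-2}\bigl(\Ric_g-\frac{R_g}{2(n-1)}g\bigr)$ satisfies
\begin{equation}\label{eq:background}
 \lambda(A_g)\in\Gamma_2:=\{\sigma_1>0,\ \sigma_2>0\}.
\end{equation}
Write $g_v=v^{4/(n-2)}g$. Li and Nguyen \cite[Theorem~1.2]{LN} proved that for
each nonempty finite set $S\subset M$ there is exactly one positive continuous
viscosity solution of
\begin{equation}\label{eq:green}
 \lambda(A_{g_v})\in\partial\Gamma_2\ \text{ on }M\setminus S,\qquad
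 \lim_{x\to p}d_g(x,p)^{n-2}v(x)=1\ \text{ for }p\in S,
\end{equation}
and that $v\in C^{1,1}_{\rm loc}(M\setminus S)$. This is the \emph{normalized
$\Gamma_2$-Green function}. It is expected to describe blow-up in the
$\sigma_2$-Yamabe problem of Viaclovsky \cite{V}; see \cite{LN}, and see
\cite{DLW} for examples of noncompactness. On a flat punctured ball, the
B\^ocher theorem of Li and Nguyen \cite{LNB} shows that $v^{(n-4)/(2(n-2))}$
differs from $|x|^{-(n-4)/2}$ by a bounded function.

\subsection{The Green factor and the three regimes}

Put
\[
 \alpha=\frac{n-4}2,\qquad U=v^{\alpha/(n-2)},\qquad\text{so that}\quad
 g_v=U^{4/\alpha}g.
\]
Fix $p\in S$. Let $g_{cn}$ be a conformal normal representative at $p$
\cite{LP}, equal to $g$ at $p$, and define $U_{cn}$ by
$g_v=U_{cn}^{4/\alpha}g_{cn}$. Let $(\rho,\theta)$ be its geodesic polar
coordinates. The \emph{Kelvin--Schouten cells} $C_0,C_1,\dots$ are the
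coefficients in \eqref{eq:expansion}. The first one vanishes exactly when the
Weyl tensor $W_g(p)$ does. All remainders below are uniform in $\theta$.

\begin{theorem}[Deng--Lu]\label{thm:main}
Assume \eqref{eq:background}, and let $v$ solve \eqref{eq:green}. As $x\to p$,
the following expansions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $5\le n\le7$, then $U=d_g(x,p)^{-\alpha}+A_p+o(1)$ for a unique
$A_p\ge0$.
\item If $n=8$ and $W_g(p)\ne0$, then
\[
 U_{cn}=\rho^{-2}+\frac{|W_g(p)|}{4\sqrt{210}}\sqrt{\log\frac1\rho}+o(1).
\]
If $n=8$ and $W_g(p)=0$, then $U_{cn}=\rho^{-2}+A_p+o(1)$ for a unique
$A_p\ge0$.
\item If $n>8$ and $C_0\not\equiv0$, then the first positive indicial root is
$m=n-6$, and
\[
 U_{cn}=\rho^{-\alpha}\Bigl[1+\sum_{k=2}^{m-1}\rho^k\Phi_k
 +\rho^m\Bigl(\ell_p\psi_*\log\frac1\rho+\Phi_m+A_p\psi_*\Bigr)
 +o(\rho^m)\Bigr].
\]
Here $\psi_*,\Phi_2,\dots,\Phi_m\in C^\infty(\Sph)$, $\psi_*>0$ and
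$\int\psi_*=1$. These functions and the number $\ell_p$ depend only on a finite
jet of $g_{cn}$ at $p$. The number $A_p$ is determined by $v$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Deng--Lu]\label{thm:flat}
In the same setting let $n>8$ and $C_0\equiv0$. Let $C_q$ be the first nonzero
cell and put $j=q+2$, with $j=\infty$ if every cell vanishes.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item If $j<\alpha$, the cell equation \eqref{eq:cell} has a unique admissible
solution $\phi_j\in C^{1,1}(\Sph)$, and
\[
 U_{cn}=\rho^{-\alpha}+\tfrac\alpha2\phi_j\rho^{j-\alpha}+o(\rho^{j-\alpha}).
\]
\item If $j=\alpha$, let $\psi_0$ and $\kappa_q\ge0$ be the local quantities of
Lemma~\ref{lem:B}. When $\kappa_q>0$,
\[
 U_{cn}=\rho^{-\alpha}+\sqrt{\frac{\kappa_q}{2(n-1)}}\sqrt{\log\frac1\rho}
 +\frac\alpha2\psi_0+o(1).
\]
When $\kappa_q=0$, $U_{cn}=\rho^{-\alpha}+\frac\alpha2\psi_0+A_p+o(1)$ for a
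unique $A_p\ge0$.
\item If $j>\alpha$, then $U_{cn}=\rho^{-\alpha}+A_p+o(1)$ for a unique
$A_p\ge0$.
\end{enumerate}
\end{theorem}

\subsection{The method and its sources}

In \cite{DL} the coefficients are identified through almost conserved fluxes.
For $n\le8$ this requires a Bernstein estimate, a $W^{2,1}$ estimate and the
classification of blow-downs by Hessian measures. For $n>8$ it requires a second
flux, a Caccioppoli inequality, a Liouville theorem on a cylinder and a truncated
ABP iteration.

We replace all of this by Proposition~\ref{prop:lock}. Let $z$ be the remainder
divided by the first free mode. Barriers show that the maximum of $z$ over
\emph{every} large sphere is close to $\limsup z$. One contact-set estimate then
makes $z$ close to $\limsup z$ on a fixed fraction of every large annulus. On
the other hand, concavity makes $z$ an approximate supersolution of a
\emph{linear} uniformly elliptic equation. Hence $z\to\liminf z$ in measure
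along some sequence of annuli, and the two limits agree. The $\sqrt{\log}$ law
is obtained by applying one family of barriers twice. The proof is local at $p$.
It produces $A_p$ as a limit, and does not rederive the flux formulas for $A_p$
in \cite{DL}, which are not part of the two theorems.

The formal side of the argument comes from \cite{DL}: the inverted end, the cell
equation, the symmetry of the indicial operators, the parametrix, and the shape
of the critical barriers. We prove again everything that we need of it. Combining
the extrema of a quotient on spheres with a Harnack inequality is a classical way
to treat isolated singularities; see \cite{ASS} for uniformly elliptic equations
and \cite{LNB} for related comparison arguments in the conformal setting. The
concavity of the conformal Hessian in the variable we use appears in
\cite[Lemma~A.1]{LNW}. The contact-set estimate is the ABP argument as used by
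Savin \cite{S}, where ellipticity is needed only at contact points.

\subsection{Organization}

Section~\ref{sec:end} contains the tools. Sections~\ref{sec:low}
and~\ref{sec:border} treat $n\le7$ and $n=8$, in a form that also covers
$j>\alpha$ and $j=\alpha$. Sections~\ref{sec:cell}--\ref{sec:global} treat
$n>8$, and Section~\ref{sec:flat} deduces Theorem~\ref{thm:flat}.

\section{The Green end and analytic tools}\label{sec:end}

\subsection{Matrix conventions}

For symmetric matrices write $B:X=\tr(BX)$, $|B|^2=B:B$,
$T_1(B)=(\tr B)I-B$, and
\[
 f(B)=\tr B-|B|.
\]
Then $T_1(B):X=T_1(X):B$, and
\begin{equation}\label{eq:sigma}
 2\sigma_2(B)=f(B)(\tr B+|B|),\qquad
 \sigma_2(B+X)=\sigma_2(B)+T_1(B):X+\sigma_2(X).
\end{equation}
Thus $\Gamma_2=\{f>0\}$ and $\partial\Gamma_2=\{f=0\}$. The function $f$ is
Lipschitz, concave and homogeneous of degree one. For $B\ne0$ its derivative is
$Df(B)=I-B/|B|\ge0$, which equals $T_1(B)/|B|$ on $\partial\Gamma_2$. We have
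\begin{equation}\label{eq:concave}
 f(B+X)\ge f(B)+f(X),\qquad f(B-X)\le f(B)-f(X),\qquad f(X)\le Df(B):X,
\end{equation}
with equality in the last relation for $X=B$.

On $\mathbb R^n\setminus\{0\}$ put $r=|y|$ and $\theta=y/r$. Integrals without a
domain are over $\Sph$, whose metric is $g_S$. For $\mu\in\mathbb R$ and a
function $\phi$ on $\Sph$, define
\[
 \cK_\mu\phi=r^{\mu+2}D^2(-r^{-\mu}\phi)
 =\begin{pmatrix}-\mu(\mu+1)\phi&(\mu+1)\nabla_S\phi\\
 (\mu+1)\nabla_S\phi&-\nabla_S^2\phi+\mu\phi\,g_S\end{pmatrix},
\]
the blocks being radial and tangential. In particular $\cK_\mu1=\mu E_\mu$,
where $E_\mu=I-(\mu+2)\theta\otimes\theta$. Since $\tr E_\mu=n-2-\mu$ and
$\sigma_2(E_\mu)=(n-1)(\alpha-\mu)$,
\begin{equation}\label{eq:E}
 f(E_\mu)>0\quad\text{for }\mu<\alpha,\qquad f(E_\alpha)=0.
\end{equation}
Set $H=\alpha E_\alpha$ and $N_0=T_1(H)$. Then
\begin{equation}\label{eq:N0}
 N_0=\tfrac\alpha2\bigl((n-2)I+n\,\theta\otimes\theta\bigr)>0,\qquad
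 N_0:\cK_\alpha\phi=-\tfrac{\alpha(n-2)}2\Delta_S\phi .
\end{equation}

\subsection{Kelvin inversion}

For $n\le7$ we keep the given metric. For $n\ge8$ we write $g,U$ for
$g_{cn},U_{cn}$; the only property of this gauge that we use is $\Ric_g(p)=0$.
In $g$-normal coordinates at $p$, let $\iota(y)=y/r^2$, so that $\rho=1/r$, and
put
\begin{equation}\label{eq:W}
 h=r^4\iota^*g,\qquad W=(\rho^\alpha U)^{-2/\alpha}.
\end{equation}
Then $\iota^*g_v=W^{-2}h$, $W\in C^{1,1}_{\rm loc}$, and $W\to1$ as
$r\to\infty$. Conversely,
\begin{equation}\label{eq:back}
 U=\rho^{-\alpha}W^{-\alpha/2}
 =\rho^{-\alpha}\Bigl(1+\tfrac\alpha2(1-W)+O(|1-W|^2)\Bigr).
\end{equation}
We identify a symmetric two-tensor $T$ on the end with the matrix
$h^{-1/2}Th^{-1/2}$. As $D\iota=r^{-2}(I-2\theta\otimes\theta)$, Taylor's
formula for $g$ gives asymptotic expansions
\begin{equation}\label{eq:expansion}
 h\sim I+\sum_{k\ge2}r^{-k}h_k(\theta),\qquad
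 A_h\sim\sum_{k\ge0}r^{-4-k}C_k(\theta),
\end{equation}
with smooth coefficients, which may be differentiated term by term. In every
dimension let $C_q$ be the first nonzero cell and $j=q+2$, with $j=\infty$ if
there is none. Thus $A_h=r^{-j-2}C_q+O(r^{-j-3})$ when $j<\infty$.

Suppose that $\Ric_g(p)=0$. With a suitable sign convention for the components
$\mathcal W_{ikjl}$ of $W_g(p)$, we have
$g_{ij}=\delta_{ij}-\frac13\omega_{ij}(x)+O(\rho^3)$, where
$\omega_{ij}(x)=\mathcal W_{ikjl}x^kx^l$. The tensor $\omega$ is harmonic,
trace-free and divergence-free, and $\omega(x)x=0$. Hence
$h=I-\frac13r^{-4}\omega(y)+O(r^{-3})$, and the leading term of $\Ric_h$ is
$\frac16\Delta(r^{-4}\omega)=-\frac23(n-2)r^{-6}\omega$. Therefore
\begin{equation}\label{eq:C0}
 C_0=-\tfrac23\omega(\theta),\qquad \tr C_0=0,\qquad C_0\theta=0,\qquad
 \fint|C_0|^2=\frac{2|W_g(p)|^2}{3n(n+2)}.
\end{equation}
The last identity follows from the fourth moments of the sphere and
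$\mathcal W_{ikjl}\mathcal W_{iljk}=\frac12\mathcal W_{ikjl}\mathcal W_{ikjl}
=\frac12|W_g(p)|^2$.

\begin{lemma}\label{lem:green}
Let $j<\infty$, let $\phi,\varphi,\chi\in C^\infty(\Sph)$, and put
$\Sigma=C_q+\cK_j\phi$. Then $T=r^{-j-2}T_1(\Sigma)$ is divergence-free, and
\[
 \int\chi\,T_1(\Sigma):\cK_\mu\varphi=\int\varphi\,T_1(\Sigma):\cK_\nu\chi
 \qquad\text{whenever }\mu+\nu=2\alpha-j.
\]
\end{lemma}

\begin{proof}
The leading term of the Bianchi identity $\dv_hT_1(A_h)=0$ is
$\dv(r^{-j-2}T_1(C_q))=0$. Also $\dv T_1(D^2u)=0$ for every smooth $u$. So
$\dv T=0$. For $u=r^{-\mu}\varphi$ and $w=r^{-\nu}\chi$, the field
$T(wDu-uDw)$ is homogeneous of degree $1-n$. Its divergence
$w\,T:D^2u-u\,T:D^2w$ therefore integrates to zero over every annulus centered
at the origin.
\end{proof}

\subsection{The equation and comparison}

For $Z>0$ put
\[
 \cA[Z]=\nabla_h^2Z-\frac{|\nabla Z|_h^2}{2Z}I+ZA_h,\qquad F[Z]=f(\cA[Z]).
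\]
The Schouten tensor of $Z^{-2}h$ is $Z^{-1}\cA[Z]$. Equation \eqref{eq:green}
thus says that $F[Z]\ge0$ where a smooth $Z$ touches $W$ from above, and
$F[Z]\le0$ where it touches from below. In particular $F[W]=0$ at every point
where $W$ is twice differentiable, hence almost everywhere.

We use the pointwise quantity $\wt w=|w|+r|Dw|+r^2|D^2w|$. A \emph{profile} is a
smooth positive function $Z$, defined for large $r$, with $\wt{Z-1}\to0$.
By \eqref{eq:expansion}, at points where $\wt{Z-1}$ and $\wt w$ are at most
$\frac14$,
\begin{equation}\label{eq:perturb}
 \cA[Z+w]=\cA[Z]+D^2w+O\Bigl(r^{-2}\wt w\bigl(r^{-2}+\wt{Z-1}+\wt w\bigr)\Bigr).
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to
line.

\begin{lemma}\label{lem:compare}
Let $Z$ be a profile on $\{r\ge R\}$. If $F[Z]>0$ there and $Z\le W$ on
$\{r=R\}$, then $Z\le W$ on $\{r\ge R\}$. The same holds with all three
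inequalities between $F[Z]$ and $0$, and between $Z$ and $W$, reversed.
\end{lemma}

\begin{proof}
Since $Z/W\to1$, a failure of the first assertion gives an interior maximum
$t>1$ of $Z/W$. Then $Z/t$ touches $W$ from below, although
$F[Z/t]=F[Z]/t>0$. For the second assertion use a minimum.
\end{proof}

\begin{lemma}\label{lem:rough}
For every profile $P$ and every $0<\gamma<\alpha$,
\[
 \limsup_{r\to\infty}r^\gamma|W-P|\le
 \frac3{\gamma f(E_\gamma)}\limsup_{r\to\infty}r^{\gamma+2}|F[P]|.
\]
\end{lemma}

\begin{proof}
Let $K$ be a number larger than the upper limit on the right. Fix
$\gamma'\in(\gamma,\alpha)$ and set
\[
 w=\frac{3K}{\gamma f(E_\gamma)}r^{-\gamma}+\delta(R/r)^{\gamma'},\qquad X=-D^2w.
\]
By \eqref{eq:concave} and \eqref{eq:E}, $f(X)\ge3Kr^{-\gamma-2}$ and
$f(X)\ge cr^{-2}\wt w$, with $c$ independent of $\delta$ and $R$. Choose
$\delta$ small and then $R$ large. On $\{r\ge R\}$ the error in
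\eqref{eq:perturb} then changes $f$ by at most $\frac12f(X)$, so
\eqref{eq:concave} gives
\[
 \pm F[P\mp w]\ge\tfrac12f(X)-|F[P]|>0.
\]
For large $R$ we also have $|W-P|\le\delta\le w$ on $\{r=R\}$.
Lemma~\ref{lem:compare} yields $|W-P|\le w$ on $\{r\ge R\}$.
\end{proof}

\subsection{Locking the free coefficient}

Let $\Omega=\{\frac12\le|x|\le\frac32\}$. We use the weak Harnack inequality
in the following form, obtained from \cite[Theorem~9.22]{GT} by a chain of balls.
Let $L$ be a linear, uniformly elliptic operator in nondivergence form with
bounded coefficients on $\{\frac14<|x|<2\}$. If $0\le u\in C^{1,1}_{\rm loc}$
and $Lu\le\delta$ almost everywhere, with $\delta\ge0$, then
\begin{equation}\label{eq:harnack}
 \Bigl(\int_\Omega u^{p_0}\Bigr)^{1/p_0}\le C\bigl(\inf_\Omega u+\delta\bigr).
\end{equation}
Here $p_0>0$ and $C$ depend only on $n$ and on the ellipticity and coefficient
bounds.

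\begin{proposition}\label{prop:lock}
Let $m\ge k>0$, let $P$ be a profile, and let $0<\psi\in C^\infty(\Sph)$. Write
\[
 P_b=P-br^{-m}\psi,\qquad W=P-z\,r^{-m}\psi .
\]
Suppose that $z$ is bounded near infinity, and put $\beta=\limsup_{r\to\infty}z$.
Assume the following.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.8em]
\item $F[P_\beta]=o(r^{-m-2})$, and $r^{k+2}\cA[P_\beta]$ converges uniformly to
a field $\Sigma(\theta)\in\partial\Gamma_2$ with $T_1(\Sigma)>0$ and
$T_1(\Sigma):\cK_m\psi=0$.
\item For each $b<\beta$ close to $\beta$ there is a profile
$Z=P_b+o(r^{-m})$ with $F[Z]>0$ near infinity.
\end{enumerate}
Then $z\to\beta$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Suppose that $\beta'=\liminf z<\beta$. Choose $R_i\to\infty$ with
$\min_{r=R_i}z\to\beta'$.

\smallskip\noindent\emph{Step 1: $\max_{r=R}z\to\beta$ as $R\to\infty$.}
Otherwise there are $b<\beta$ as in (H2) and $\delta>0$ such that
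$z\le b-\delta$ on arbitrarily large spheres. On a sufficiently large one the
profile $Z$ of (H2) lies below $W$. Lemma~\ref{lem:compare} then gives
$\limsup z\le b$, a contradiction.

\smallskip\noindent\emph{Step 2: $z(R_i\,\cdot)\to\beta'$ in measure on $\Omega$.}
Put $N=Df(\cA[P_\beta])$ and $\xi=\nabla\log P_\beta$. Then
$N\to T_1(\Sigma)/|\Sigma|>0$ and $\xi=o(1/r)$. With inner products taken in
$h$, define
\[
 Lu=N:\Bigl(\nabla_h^2u-\bigl(\xi\cdot\nabla u-\tfrac12|\xi|^2u\bigr)I+uA_h\Bigr).
\]
Since $|\nabla W|^2/(2W)\ge\xi\cdot\nabla W-\frac12|\xi|^2W$, relation
\eqref{eq:concave} gives
\[
 LW\ge N:\cA[W]\ge F[W]=0\quad\text{almost everywhere}.
\]
By (H1), both $LP_\beta=F[P_\beta]$ and $L(r^{-m}\psi)$ are $o(r^{-m-2})$.
Choose $\delta_i\to0$ with $z\ge\beta'-\delta_i$ on $\{r\ge R_i/4\}$. On
$\{R_i/4<r<2R_i\}$ the function
\[
 P_{\beta'-\delta_i}-W=(z-\beta'+\delta_i)r^{-m}\psi
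\]
is nonnegative, and $L$ applied to it is at most $o(R_i^{-m-2})$. Its minimum on
$\{r=R_i\}$ is $o(R_i^{-m})$. After the dilation $y=R_ix$, the operators
$R_i^2L$ are uniformly elliptic with uniformly bounded coefficients, so
\eqref{eq:harnack} proves the claim.

\smallskip\noindent\emph{Step 3: the contact set.}
On $\Omega$ let
\[
 w_i(x)=R_i^m(W-P_\beta)(R_ix)=\bigl(\beta-z(R_ix)\bigr)|x|^{-m}\psi .
\]
Then $w_i\ge-o(1)$, and $\min_{|x|=1}w_i\to0$ by Step~1. By Step~2, for every
sufficiently small fixed $\eps>0$,
\begin{equation}\label{eq:small}
 |\{w_i\le\eps\}|\longrightarrow0.
\end{equation}
Put $u_i=w_i+\eps(|x|-1)^2$. For $|\zeta|\le\eps/20$, the function
$u_i-\zeta\cdot x$ is at least $7\eps/40-o(1)$ on $\partial\Omega$, while its
minimum is at most $\eps/20+o(1)$. For large $i$ the minimum is therefore
attained only at interior points. Let $\Omega_i$ be the compact set of all
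minimum points, as $\zeta$ varies. Then $|w_i|\le\eps$ on $\Omega_i$, and
$Du_i(\Omega_i)$ is the closed ball of radius $\eps/20$.

Let $x_0\in\Omega_i$ be a point where $u_i$ is twice differentiable. Let $l$ be
the affine function tangent to $u_i$ at $x_0$, and set
\[
 Z(R_ix)=P_\beta(R_ix)+R_i^{-m}\bigl(l(x)-\eps(|x|-1)^2\bigr).
\]
Then $(W-Z)(R_ix)=R_i^{-m}(u_i-l)(x)$ vanishes to first order at $x_0$. Hence, at
$R_ix_0$,
\[
 \cA[W]=\cA[Z]+Q,\qquad Q=R_i^{-m-2}h^{-1/2}D^2u_i(x_0)h^{-1/2}\ge0 .
\]
By \eqref{eq:perturb}, $\cA[Z]=\cA[P_\beta]+O(\eps R_i^{-m-2})$ there. Since
$m\ge k$, (H1) and \eqref{eq:sigma} show, for small $\eps$ and large $i$, that
\[
 T_1(\cA[Z])\ge cR_i^{-k-2}I,\qquad |\sigma_2(\cA[Z])|\le C\eps R_i^{-k-m-4}.
\]
The equation for $W$ and $\sigma_2(Q)\ge0$ give
\[
 0=\sigma_2(\cA[W])\ge\sigma_2(\cA[Z])+T_1(\cA[Z]):Q .
\]
Thus $0\le D^2u_i\le C\eps I$ almost everywhere on $\Omega_i$. The area formula
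for the Lipschitz map $Du_i$ now yields
\[
 c\eps^n\le\int_{\Omega_i}\det D^2u_i\le C\eps^n|\Omega_i|.
\]
Since $\Omega_i\subset\{w_i\le\eps\}$, this contradicts \eqref{eq:small}.
\end{proof}

\section{The subcritical dimensions \texorpdfstring{$5\le n\le7$}{5<=n<=7}}
\label{sec:low}

The next proposition holds for all $n\ge5$ and gives every expansion that ends
in a constant.

\begin{proposition}\label{prop:finite}
Let $P$ be a profile with $\wt{P-1}=O(r^{-\alpha})$ and
$\cA[P]=O(r^{-\alpha-5/2})$. Then
\[
 W=P-\beta r^{-\alpha}+o(r^{-\alpha})\qquad\text{for some }\beta\ge0.
\]
If $j>\alpha$, one may take $P=1$.
\end{proposition}

\begin{proof}
Put $z=r^\alpha(P-W)$ and $\mu=\alpha+\frac14<n-2$. For $w=\delta(R/r)^\mu$ we
have $\Delta w=-\mu(n-2-\mu)r^{-2}w$. If $\delta$ is small and $R$ is large,
\eqref{eq:perturb} gives
\[
 F[P+w]\le\tr\cA[P+w]\le-cr^{-2}w+Cr^{-\alpha-5/2}<0\qquad(r\ge R),
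\]
and $W\le P+w$ on $\{r=R\}$. Hence $\liminf z\ge0$ by Lemma~\ref{lem:compare}.

Next let $G=r^{-\alpha}-r^{-\mu}$ and $0<b\le r^{1/8}$. As $\alpha\ge\frac12$,
\[
 r^{\alpha+2}\cA[P-bG]=b\bigl(H-r^{-1/4}\mu E_\mu\bigr)+O\bigl((1+b^2)r^{-1/2}\bigr).
\]
Since $E_\mu=E_\alpha-\frac14\theta\otimes\theta$, we have $Df(H):E_\mu<0$.
Consequently, for large $r$,
\begin{equation}\label{eq:finite-barrier}
 r^{\alpha+2}F[P-bG]\ge cbr^{-1/4}-C(1+b^2)r^{-1/2}.
\end{equation}
Take $b=R^{1/8}$ with $R$ large. Then the right side is positive for $r\ge R$.
Lemma~\ref{lem:rough} gives $z=o(r^{1/8})$, so $P-bG\le W$ on $\{r=R\}$, and
hence on $\{r\ge R\}$. Thus $z$ is bounded.

Let $\beta=\limsup z\ge0$. If $\beta=0$ we are done. If $\beta>0$, apply
Proposition~\ref{prop:lock} with $k=m=\alpha$ and $\psi=1$. Condition (H1) holds
with $\Sigma=\beta H$, by \eqref{eq:perturb} and \eqref{eq:N0}. Condition (H2)
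holds with $Z=P-bG$, by \eqref{eq:finite-barrier}.

Finally, $j>\alpha$ implies $j\ge\alpha+\frac12$, because $j$ and $2\alpha$ are
integers. So $\cA[1]=A_h=O(r^{-\alpha-5/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Here $\rho=d_g(x,p)$ and $j\ge2>\alpha$. Proposition~\ref{prop:finite} and
\eqref{eq:back} give the expansion with $A_p=\alpha\beta/2$. The constant is
unique because it is a limit.
\end{proof}

\section{The borderline dimension \texorpdfstring{$n=8$}{n=8}}\label{sec:border}

We treat the general critical case $j=\alpha$. In particular $\alpha\ge2$.

\subsection{The critical cell}

\begin{lemma}\label{lem:B}
There is a unique $\psi_0\in C^\infty(\Sph)$ such that $B=C_q+\cK_\alpha\psi_0$
satisfies $N_0:B=0$ and $\int\tr B=0$. The number
\[
 \kappa_q=-\fint\sigma_2(B)
\]
is nonnegative, and it vanishes only if $B\equiv0$. Moreover, for all
$\varphi\in C^\infty(\Sph)$,
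\begin{equation}\label{eq:means}
 \int T_1(B):\cK_\alpha\varphi=\int T_1(B):I=\int T_1(B):\theta\otimes\theta=0.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:green} with $\mu=\alpha$, $\nu=0$ and $\chi=1$ gives
$\int T_1(C_q+\cK_\alpha\phi):\cK_\alpha\varphi=0$ for all $\phi,\varphi$. In
particular $\int N_0:C_q=\int T_1(C_q):H=0$. By \eqref{eq:N0}, the equation
$N_0:B=0$ thus determines $\psi_0$ up to a constant. This constant adds a
multiple of $H$ to $B$, and it is fixed by $\int\tr B=0$. The relation $N_0:B=0$
reads $nB(\theta,\theta)=-(n-2)\tr B$, so $\int B(\theta,\theta)=0$. This proves
\eqref{eq:means}.

Write $B=t(\theta)H+B'$ with $\tr B'=0$. Then $N_0:B'=0$, and \eqref{eq:sigma}
gives $\sigma_2(B)=-\frac12|B'|^2\le0$. If $\kappa_q=0$, then $B=tH$. Both
$r^{-\alpha-2}N_0$ and $t\,r^{-\alpha-2}N_0$ are divergence-free, so $N_0Dt=0$.
Thus $t$ is constant, and $\int\tr B=0$ forces $t=0$.
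\end{proof}

Adding a constant to $\psi_0$ does not change $\sigma_2(B)$. Hence $\kappa_q$ is
the obstruction of \cite{DL}, where the solution with mean zero is used.

\subsection{The \texorpdfstring{$\sqrt{\log}$}{sqrt(log)} law}

\begin{proposition}\label{prop:log}
Let $P=1-r^{-\alpha}\psi_0$ and $z=r^\alpha(P-W)$. If $\kappa_q=0$, then $z$
tends to a nonnegative constant. If $\kappa_q>0$, then
\[
 z=\sqrt{\Lambda\log r}+o(1),\qquad \Lambda=\frac{2\kappa_q}{(n-1)\alpha^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:perturb}, $r^{\alpha+2}\cA[P]=B+O(r^{-1})$. If $\kappa_q=0$, then
$B=0$ and Proposition~\ref{prop:finite} applies. Let $\kappa_q>0$.

For a function $a$ of $\log r$, direct differentiation gives
\[
 r^{\alpha+2}D^2(-r^{-\alpha}a)=aH+a'J-a''\theta\otimes\theta,\qquad
 J=\alpha\,\theta\otimes\theta-E_\alpha,\qquad N_0:J=(n-1)\alpha^2 .
\]
Choose smooth $\psi_1,\psi_2$ such that $X=\frac\Lambda2J+\cK_\alpha\psi_1$
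satisfies
\begin{equation}\label{eq:correctors}
 N_0:X=-\sigma_2(B),\qquad N_0:\cK_\alpha\psi_2=-T_1(B):X .
\end{equation}
These are Poisson equations by \eqref{eq:N0}. The first is solvable by the
choice of $\Lambda$, and the second by \eqref{eq:means}. For large $t$ define
\[
 a=a_\pm(t)=(\Lambda t\pm t^{1/4})^{1/2},\qquad
 z_\pm(t,\theta)=a+a^{-1}\psi_1+a^{-2}\psi_2 .
\]
Let $t=\log r+\tau$, with $\tau$ constant, and put
$\Sigma_\pm=B+r^{\alpha+2}D^2(-r^{-\alpha}z_\pm)$. Since
$aa'=\frac\Lambda2\pm\frac18t^{-3/4}$,
\[
 \Sigma_\pm=aH+B+a^{-1}X+a^{-2}\cK_\alpha\psi_2\pm\frac{t^{-3/4}}{8a}J+O(t^{-3/2}).
\]
Expand $\sigma_2$ about $aH$ by \eqref{eq:sigma}. The terms of order $a^2$ and
$a$ vanish because $\sigma_2(H)=N_0:B=0$. Those of order $1$ and $a^{-1}$ vanish
by \eqref{eq:correctors}. What remains is
\[
 \sigma_2(\Sigma_\pm)=\pm\tfrac18(n-1)\alpha^2t^{-3/4}+O(t^{-1}).
\]
As $\tr\Sigma_\pm+|\Sigma_\pm|$ is comparable to $t^{1/2}$, we obtain
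$\pm f(\Sigma_\pm)\ge ct^{-5/4}$ for $t\ge t_0$.

For a constant $b\ge0$ let $Z_\pm=P-r^{-\alpha}(z_\pm\pm b)$. Where
$t_0\le t\le2\log r$ and $b\le r^{1/2}$, formula \eqref{eq:perturb} gives
\[
 r^{\alpha+2}\cA[Z_\pm]=\Sigma_\pm\pm bH+O(r^{-1}).
\]
Since $f(H)=0$, \eqref{eq:concave} shows that $\pm F[Z_\pm]>0$ at such points,
provided $r$ exceeds a radius independent of $b$ and $\tau$.

We apply Lemma~\ref{lem:compare} twice. First take $\tau=0$ and $b=R^{1/2}$ with
$R$ large. Lemma~\ref{lem:rough} gives $z=o(r^{1/2})$. So
$z_--b\le z\le z_++b$ on $\{r=R\}$, and hence on $\{r\ge R\}$. It follows that
\[
 z=\sqrt{\Lambda\log r}+O(1).
\]
Now take a new large $R$, $b=0$, and $\tau=\pm\frac12\log R$ in $Z_\pm$. By the
estimate just proved, the inequalities
\[
 z_-\bigl(\log r-\tfrac12\log R,\theta\bigr)\le z\le
 z_+\bigl(\log r+\tfrac12\log R,\theta\bigr)
\]
hold on $\{r=R\}$, and hence on $\{r\ge R\}$. With $R$ fixed, both bounds are
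$\sqrt{\Lambda\log r}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
If $W_g(p)=0$, then $j\ge3>\alpha$ and Proposition~\ref{prop:finite} applies.
Otherwise $j=\alpha=2$. By \eqref{eq:C0}, $\psi_0=0$, $B=C_0$, and
$\kappa_0=\frac12\fint|C_0|^2=|W_g(p)|^2/240$. Thus
$\Lambda=\kappa_0/14=|W_g(p)|^2/(16\cdot210)$. Proposition~\ref{prop:log} and
\eqref{eq:back} finish the proof.
\end{proof}

\section{The first curvature correction in high dimensions}\label{sec:cell}

Let $j<\alpha$. The \emph{cell equation} on $\Sph$, understood in the viscosity
sense, is
\begin{equation}\label{eq:cell}
 \cK_j\phi+C_q\in\partial\Gamma_2 .
\end{equation}
We use the Evans--Krylov theorem \cite[Theorem~17.14]{GT} together with Schauder
theory. For an equation that is concave in the Hessian, and uniformly elliptic
and uniformly smooth near the two-jets of a smooth solution, they turn a $C^2$
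bound into interior bounds of every order.

\begin{proposition}\label{prop:cell}
Equation \eqref{eq:cell} has a unique continuous solution $\phi_j$. It belongs to
$C^{1,1}(\Sph)$, and
\[
 W=1-r^{-j}\phi_j+o(r^{-j}).
\]
If $j=2$, then $\phi_2$ is smooth and positive, and $T_1(\cK_2\phi_2+C_0)>0$.
\end{proposition}

\begin{proof}
For $0<\eps\le1$ let $f_\eps(B)=\tr B-\sqrt{|B|^2+\eps^2}$, which is smooth and
concave on all symmetric matrices. For $0\le t\le1$ consider
\begin{equation}\label{eq:regularized}
 f_\eps(\Sigma)=0,\qquad \Sigma=\cK_j\phi+tC_q .
\end{equation}
At a smooth solution put $N=Df_\eps(\Sigma)=I-\Sigma/\sqrt{|\Sigma|^2+\eps^2}>0$
and $Lu=N:\cK_ju$. Since $|N-I|\le1$, we have $L1\ge c_j:=jf(E_j)>0$. By the
maximum principle $L$ is invertible, and $Lu\ge-K$ with $K\ge0$ implies
$u\ge-K/c_j$.

\smallskip\noindent\emph{Estimates independent of $t$ and $\eps$.}
As $0\le N:\Sigma\le\eps$, we have $|L\phi|\le C$, and so $|\phi|\le C$. Let $Y$
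be one of the rotation fields $y_a\partial_b-y_b\partial_a$. Rotating $\phi$ and
the tensor $C_q$ simultaneously along $Y$ preserves \eqref{eq:regularized}.
Differentiating once in the angle gives $|L(Y\phi)|\le C$. Differentiating twice
and using concavity gives $L(Y^2\phi)\ge-C$. Hence $|Y\phi|\le C$ and
$Y^2\phi\ge-C$. Summing over $a<b$ yields $\Delta_S\phi\ge-C$, and therefore
\[
 |\Sigma|\le\tr\Sigma=-\Delta_S\phi+j(n-2-j)\phi+t\tr C_q\le C .
\]
Thus $\|\phi\|_{C^2}\le C$.

\smallskip\noindent\emph{Existence and uniqueness.}
At $t=0$ a positive constant solves \eqref{eq:regularized}. For fixed $\eps$ the
function $f_\eps$ is uniformly elliptic on bounded sets. The continuity method
and Evans--Krylov therefore give a smooth solution $\phi^\eps$ at $t=1$. Its
matrix $\Sigma^\eps$ satisfies $0<f(\Sigma^\eps)\le\eps$. A subsequence of
$\phi^\eps$ converges to a $C^{1,1}$ viscosity solution of \eqref{eq:cell}.

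Let $\phi$ be any continuous solution. At a positive maximum $d$ of
$\phi^\eps-\phi$, the viscosity inequality and \eqref{eq:concave} give
$0\le f(\Sigma^\eps-djE_j)\le\eps-c_jd$. At a positive maximum $d$ of
$\phi-\phi^\eps$ they would give $0\ge f(\Sigma^\eps+djE_j)\ge c_jd$. So
$0\le\phi^\eps-\phi\le\eps/c_j$, which proves uniqueness.

\smallskip\noindent\emph{The expansion.}
For $P=1-r^{-j}\phi^\eps$, formula \eqref{eq:perturb} gives
$r^{j+2}\cA[P]\to\Sigma^\eps$. By Lemma~\ref{lem:rough},
$\limsup r^j|W-P|\le3\eps/c_j$. Let $\eps\to0$.

\smallskip\noindent\emph{The case $j=2$.}
Since $\tr C_0=0$, we have $-\Delta_S\phi_2+2(n-4)\phi_2\ge0$. The strong maximum
principle gives $\phi_2>0$ or $\phi_2\equiv0$. The latter is impossible, because
$f(C_0)=-|C_0|\not\equiv0$. For small $\eps$, it follows from $C_0\theta=0$ that
$\Sigma^\eps(\theta,\theta)=-6\phi^\eps\le-c$. On the matrices with
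$B(\theta,\theta)\le-c$ and $|B|\le C$, every positive eigenvalue is at most
$\sqrt{|B|^2-c^2}$. There the functions $f_\eps$, $0\le\eps\le1$, are uniformly
smooth and uniformly elliptic. Evans--Krylov now applies uniformly in $\eps$, so
$\phi_2$ is smooth. Finally $T_1=|\cdot|\,Df>0$ at $\cK_2\phi_2+C_0$.
\end{proof}

\section{Indicial operators and the local parametrix}\label{sec:indicial}

In this section and the next, $n>8$ and $j=2$. Put
\[
 m=n-6=2\alpha-2\ge3,\qquad \Sigma=\cK_2\phi_2+C_0,\qquad
 \cL_\mu\varphi=T_1(\Sigma):\cK_\mu\varphi .
\]
The operators $\cL_\mu$ are elliptic on $\Sph$ and have index zero. An
\emph{indicial root} is a real $\mu$ with $\ker\cL_\mu\ne0$. A prime denotes
$\partial_\mu$. By the Krein--Rutman theorem \cite{KR}, applied to
$(\cL_\mu+K)^{-1}$ for large $K$, each $\cL_\mu$ has a positive smooth
eigenfunction with a real eigenvalue.

\begin{lemma}\label{lem:indicial}
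\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\cL_\mu$ is invertible for $0<\mu<m$.
\item The kernel of $\cL_m$ is spanned by a function $\psi_*>0$ with
$\int\psi_*=1$. Its range consists of the functions of mean zero, and
$\int\cL_m'\psi_*<0$.
\item There is a smooth $\chi>0$ with $\cL_{m+1/4}\chi<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:green} says that $\cL_\mu^*=\cL_{m-\mu}$. The zeroth-order
coefficient of $\cL_\mu$ is $\mu e_\mu$, where $e_\mu=T_1(\Sigma):E_\mu$. By
\eqref{eq:concave} and \eqref{eq:E}, $e_\mu\ge|\Sigma|f(E_\mu)>0$ for
$\mu<\alpha$. So $\cL_\mu$ is invertible for $0<\mu<\alpha$ by the maximum
principle. As $m/2<\alpha$, taking adjoints gives (i).

The kernel of $\cL_0$ consists of the constants. Hence $\cL_m$ has a
one-dimensional kernel and the stated range. For every smooth $\varphi$,
\begin{equation}\label{eq:pair}
 \int\cL_\mu\varphi=\int\varphi\,\cL_{m-\mu}1=(m-\mu)\int\varphi\,e_{m-\mu}.
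\end{equation}
Apply this to the positive eigenfunction of $\cL_\mu$. Its eigenvalue is zero for
$\mu=m$ and negative for $\mu=m+\frac14$, which gives $\psi_*$ and $\chi$.
Differentiating \eqref{eq:pair} in $\mu$, with $\varphi=\psi_*$, gives
$\int\cL_m'\psi_*=-\int\psi_*e_0<0$.
\end{proof}

\begin{lemma}\label{lem:parametrix}
There are $\phi_3,\dots,\phi_m\in C^\infty(\Sph)$ and $\ell\in\mathbb R$,
determined by a finite jet of $g$ at $p$, such that
\[
 P=1-\sum_{k=2}^mr^{-k}\phi_k-\ell\,r^{-m}\log r\,\psi_*
\]
satisfies $r^4\cA[P]=\Sigma+O(r^{-1/2})$ and $F[P]=O(r^{-m-5/2})$.
\end{lemma}

\begin{proof}
Write $P^{(k)}=1-\sum_{i=2}^kr^{-i}\phi_i$. By \eqref{eq:expansion}, the matrix
$r^4\cA[P^{(k)}]$ has an expansion in integer powers of $1/r$ with leading term
$\Sigma$. Suppose, for some $3\le k\le m$, that
\[
 \sigma_2\bigl(r^4\cA[P^{(k-1)}]\bigr)=r^{2-k}\mathcal G_k(\theta)+O(r^{1-k}).
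\]
This holds for $k=3$, because $\sigma_2(\Sigma)=0$. By \eqref{eq:perturb} and
\eqref{eq:sigma}, adding $-r^{-k}\phi_k$ to $P^{(k-1)}$ changes the left side by
$r^{2-k}\cL_k\phi_k+O(r^{1-k})$. For $k<m$ we solve $\cL_k\phi_k=-\mathcal G_k$
and continue.

For $k=m$, differentiating the definition of $\cK_\mu$ in $\mu$ gives
\[
 D^2(-r^{-m}\log r\,\psi_*)=r^{-m-2}\bigl(\log r\,\cK_m\psi_*-\cK_m'\psi_*\bigr).
\]
Since $\cL_m\psi_*=0$, it follows that
\[
 \sigma_2(r^4\cA[P])=r^{2-m}\bigl(\mathcal G_m+\cL_m\phi_m-\ell\cL_m'\psi_*\bigr)
 +O(r^{1-m}\log^2r).
\]
By Lemma~\ref{lem:indicial}(ii), exactly one pair $(\ell,\phi_m)$ with
$\int\phi_m=0$ makes the bracket vanish. Moreover
$r^4\cA[P]=\Sigma+O(r^{-1}\log r)$ and $\tr\Sigma>0$. So \eqref{eq:sigma} gives
$F[P]=O(r^{-m-3}\log^2r)$. Only finitely many coefficients of
\eqref{eq:expansion} have been used.
\end{proof}

\section{The global coefficient at the first resonance}\label{sec:global}

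\begin{proposition}\label{prop:global}
With $P$ as in Lemma~\ref{lem:parametrix}, there is $\beta\in\mathbb R$ such that
\[
 W=P-\beta r^{-m}\psi_*+o(r^{-m}).
\]
\end{proposition}

\begin{proof}
Let $N=Df(\Sigma)=T_1(\Sigma)/|\Sigma|$. The function $f$ is smooth near
$\Sigma$. If $\wt w=O(r^{-7/3})$, then \eqref{eq:perturb} and
Lemma~\ref{lem:parametrix} give $r^4\cA[P+w]=\Sigma+O(r^{-1/3})$ and
\begin{equation}\label{eq:linear}
 F[P+w]=N:D^2w+O\bigl(r^{-7/3}\wt w+r^{-m-5/2}\bigr).
\end{equation}
By Lemma~\ref{lem:indicial},
\begin{equation}\label{eq:modes}
 N:D^2(r^{-m}\psi_*)=0,\qquad N:D^2(r^{-m-1/4}\chi)\ge cr^{-m-9/4}.
\end{equation}
Put $G=r^{-m}\psi_*-r^{-m-1/4}\chi$ and $b=R^{m-7/3}\ge1$. On $\{r\ge R\}$ we
have $\wt{bG}\le Cr^{-7/3}$, with $C$ independent of $R$. For large $R$ it
follows that
\[
 \pm F[P\mp bG]\ge cbr^{-m-9/4}-Cbr^{-m-7/3}>0\qquad(r\ge R).
\]
Since $\frac{12}5<\frac52\le\alpha$, Lemma~\ref{lem:rough} gives
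$W-P=O(r^{-12/5})$. Hence $|W-P|\le cR^{-7/3}\le bG$ on $\{r=R\}$ for large $R$.
Lemma~\ref{lem:compare} yields $W-P=O(r^{-m})$.

Now apply Proposition~\ref{prop:lock} with $k=2$ and $\psi=\psi_*$. By
\eqref{eq:linear} and \eqref{eq:modes}, condition (H1) holds, and (H2) holds
with $Z=P_b+r^{-m-1/4}\chi$ for every fixed $b\in\mathbb R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Insert Proposition~\ref{prop:global} into $U=\rho^{-\alpha}W^{-\alpha/2}$. For
$k\le m$, let $\Phi_k$ be the coefficient of $\rho^k$ in
$(1-\sum_{i=2}^m\rho^i\phi_i)^{-\alpha/2}$. The expansion follows with
$\ell_p=\alpha\ell/2$ and $A_p=\alpha\beta/2$. Lemma~\ref{lem:indicial} shows
that $m$ is the first positive indicial root.
\end{proof}

\section{Higher-order flatness}\label{sec:flat}

Sections~\ref{sec:low}--\ref{sec:cell} were written for a general first cell, so
no further analysis is needed.

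\begin{proof}[Proof of Theorem~\ref{thm:flat}]
In each case we convert an expansion of $W$ by \eqref{eq:back}. Part (a) is
Proposition~\ref{prop:cell}. Part (b) is Proposition~\ref{prop:log}, since
$\frac\alpha2\sqrt\Lambda=\sqrt{\kappa_q/(2(n-1))}$. Part (c), including
$j=\infty$, is Proposition~\ref{prop:finite} with $P=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S.~N. Armstrong, B. Sirakov and C.~K. Smart,
\emph{Fundamental solutions of homogeneous fully nonlinear elliptic equations},
Comm. Pure Appl. Math. \textbf{64} (2011), 737--777.

\bibitem{DL} B. Deng and H. Lu,
\emph{Green function asymptotics for the $\sigma_2$-Yamabe problem},
arXiv:2608.17403 (2026).

\bibitem{DLW} B. Deng, H. Lu and J. Wei,
\emph{Blow-up phenomena for the $\sigma_2$-Yamabe equation},
arXiv:2607.11067 (2026).

\bibitem{GT} D. Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
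Springer, 1983.

\bibitem{KR} M.~G. Krein and M.~A. Rutman,
\emph{Linear operators leaving invariant a cone in a Banach space},
Uspekhi Mat. Nauk \textbf{3} (1948), no.~1, 3--95.

\bibitem{LP} J.~M. Lee and T.~H. Parker, \emph{The Yamabe problem},
Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{LNB} Y.~Y. Li and L. Nguyen,
\emph{Harnack inequalities and B\^ocher-type theorems for conformally invariant
fully nonlinear degenerate elliptic equations},
Comm. Pure Appl. Math. \textbf{67} (2014), 1843--1876.

\bibitem{LN} Y.~Y. Li and L. Nguyen,
\emph{Existence and uniqueness of Green's functions to nonlinear Yamabe
problems}, Comm. Pure Appl. Math. \textbf{76} (2023), 1554--1607.

\bibitem{LNW} Y.~Y. Li, L. Nguyen and B. Wang,
\emph{On the $\sigma_k$-Nirenberg problem}, arXiv:2008.08437.

\bibitem{S} O. Savin, \emph{Small perturbation solutions for elliptic equations},
Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

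\bibitem{V} J.~A. Viaclovsky,
\emph{Conformal geometry, contact geometry, and the calculus of variations},
Duke Math. J. \textbf{101} (2000), 283--316.

\end{thebibliography}
\end{document}
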